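\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Maximum-Spread Permutation Polynomial Interleavers: A Proof from One Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spread factor of a turbo code interleaver of length $N$ is at most $\sqrt{2N}$. Takeshita proved that the polynomials $(2^k-1)x+2^{k+1}x^2$ modulo $2^{2k-1}$ attain this value for every $k\geq 1$. A proof of a few lines is given here. One congruence yields the permutation property, the lower bound on the spread, and a pair of points at the minimum distance. No earlier result on permutation polynomials is needed. The argument extends to every length $N=2n^2$ and accounts for two further examples in Takeshita's paper.
\end{abstract}

\section{Introduction}

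Permutation polynomials (PPs) over integer rings were proposed as interleavers for turbo codes by Sun and Takeshita~\cite{sun}. Takeshita~\cite[Theorem 2]{tak} then found an infinite sequence of quadratic permutation polynomials (QPPs) whose spread factors are as large as any interleaver of the same length allows. This paper gives a simpler proof of that theorem in full. It rests on two facts:
\begin{itemize}
\item An odd integer is invertible modulo a power of two.
\item A nonzero multiple of a positive integer $m$ has absolute value at least $m$.
\end{itemize}

\subsection{Interleavers with Large Spread}

Dolinar and Divsalar~\cite{dolinar} gave linear interleavers of spread $\sqrt{2N}$ for $N=2n^2$. Crozier~\cite{crozier} reached the same spread with the less regular dithered-diagonal interleavers. That $\sqrt{2N}$ cannot be exceeded was proved by Boutillon and Gnaedig~\cite{boutillon}.

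\subsection{The Relationship with the Original Proof}

The only earlier proof of Takeshita's theorem that we know is the original one~\cite[Appendix III]{tak}. With $N=2n^2$, it proceeds in four steps:
\begin{enumerate}
\item It takes $n$ lines of slope $-1$, at mutual distance at least $2n$, from a sphere packing.
\item It intersects each line with the graph of the polynomial, using a substitution that turns a quadratic congruence into a linear one, and lists the $2n$ solutions.
\item It undoes the substitution, using the fact that an auxiliary quadratic is a QPP.
\item It shows that the intersection points are equally spaced, by applying the proof of the maximum contention-free theorem~\cite{mcf} to the inverse of that QPP.
\end{enumerate}
The idea of step 1 is Takeshita's, and we keep it in the form of the remark that $x+f(x)$ is divisible by $2n$. Steps 2--4 are removed. The spread depends only on differences of points, and once two points are subtracted, the nonlinearity of $f$ survives only as an odd factor that can be cancelled. Thus the intersections never have to be found or counted. Cancelling an odd factor from a difference is a standard device for polynomials modulo $2^w$; see Rivest~\cite{rivest} for the general theory.

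Section~\ref{sec:ms} contains the definitions and the whole proof. Section~\ref{sec:other} treats other lengths and degrees, and Section~\ref{sec:concl} concludes. The proof in Section~\ref{sec:ms} does not depend on the later sections or on the appendices.

\section{Maximum-Spread Interleavers}
\label{sec:ms}

This section expresses the spread factor in terms of ordinary integers and then computes it for Takeshita's sequence.

\subsection{The Spread Factor of an Interleaver}

An interleaver of length $N\geq 2$ is a permutation $f$ of $\mathbb Z_N$. Let $|a|_N$ be the Lee weight of $a$, that is, the least absolute value of an integer congruent to $a$ modulo $N$. The spread factor of $f$ is
\[
D(f)=\min_{\substack{x,y\in\mathbb Z_N\\ x\neq y}}\bigl(|y-x|_N+|f(y)-f(x)|_N\bigr).
\]
Equivalently, $D(f)$ is the least value of $|d|+|e|$ over all integers $x,d,e$ such that $d\not\equiv 0\pmod N$ and
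\begin{equation}
e\equiv f(x+d)-f(x)\pmod N.
\label{eq:diff}
\end{equation}

\begin{definition}
An interleaver $f$ of length $N$ is called {\em maximum-spread} if $D(f)=\sqrt{2N}$.
\end{definition}

This is the definition used in~\cite{tak}. The name comes from the bound $D(f)\leq\sqrt{2N}$, whose proof is recalled in Appendix~\ref{app:bound}.

\subsection{Takeshita's Infinite Sequence}

\begin{theorem}[Takeshita]
\label{th:main}
Let $k\geq 1$ and $N=2^{2k-1}$. Then
\[
f(x)=(2^k-1)x+2^{k+1}x^2\pmod N
\]
permutes $\mathbb Z_N$, and $D(f)=2^k=\sqrt{2N}$.
\end{theorem}

\begin{IEEEproof}
Put $n=2^{k-1}$, so that $N=2n^2$ and $f(x)=-x+2n(x+2x^2)$. Then (\ref{eq:diff}) reads
\begin{equation}
d+e\equiv 2nud\pmod{2n^2},\qquad\text{where } u=1+4x+2d \text{ is odd.}
\label{eq:key}
\end{equation}
In particular $e\equiv(2nu-1)d\pmod N$, and the odd number $2nu-1$ is invertible modulo $N$. So $e\equiv0$ forces $d\equiv 0$, and $f$ is a permutation.

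Now let $d\not\equiv0\pmod N$. By (\ref{eq:key}), $d+e$ is a multiple of $2n$.
\begin{itemize}
\item If $d+e\neq0$, then $|d|+|e|\geq|d+e|\geq 2n$.
\item If $d+e=0$, then (\ref{eq:key}) gives $n\mid ud$. Since $u$ is odd, $n\mid d$, and so $|d|+|e|=2|d|\geq 2n$.
\end{itemize}
Finally, $(d,e)=(n,-n)$ satisfies (\ref{eq:key}). Hence $D(f)=2n$.
\end{IEEEproof}

As noted in~\cite{tak}, these interleavers are truly quadratic exactly when $k\geq4$. This too can be seen directly. A function on $\mathbb Z_N$ has the form $ax+b$ if and only if its second difference vanishes. Here $f(x+2)-2f(x+1)+f(x)=2^{k+2}$, which is divisible by $2^{2k-1}$ exactly when $k\leq3$.

\section{Other Lengths and Degrees}
\label{sec:other}

In this section, $n$ is any positive integer and $x+2x^2$ is replaced by an arbitrary function modulo $n$.

\subsection{A Criterion for Maximum Spread}

\begin{theorem}
\label{th:general}
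Let $N=2n^2$, let $g:\mathbb Z_n\to\mathbb Z_n$ be any function, and define
\[
f(x)=-x+2n\,g(x)\pmod N,
\]
where the argument of $g$ is reduced modulo $n$. Then $f$ permutes $\mathbb Z_N$, with inverse $y\mapsto -y+2n\,g(-y)$. It is maximum-spread if and only if $g$ permutes $\mathbb Z_n$.
\end{theorem}
\begin{IEEEproof}
The details are in Appendix~\ref{app:general}.
\end{IEEEproof}

We do not claim this family of interleavers as new. Taking $g(x)=x$ gives a linear interleaver of~\cite{dolinar}. Choosing another permutation $g$ slides the points along the lines of slope $-1$, which is the principle of Crozier's construction~\cite{crozier} as described in~\cite[Appendix II]{tak}. It is also known that a QPP can be written as a linear map plus periodic shifts~\cite{garzon}.

\subsection{Examples}

Table~\ref{tab:ex} lists four instances of Theorem~\ref{th:general}. In the first three, $g(x)=x+cx^2$ and every prime factor of $n$ divides $c$. Such a $g$ permutes $\mathbb Z_n$, because
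\[
g(y)-g(x)=(y-x)\bigl(1+c(x+y)\bigr)
\]
and the second factor is coprime to $n$. In the last row, $g$ is a permutation because the cubes of $0,1,\ldots,9$ are $0,1,8,7,4,5,6,3,2,9$ modulo $10$. The polynomials for $N=3200$ and $N=200$ are reported in~\cite{tak}, but lie outside the sequence of Theorem~\ref{th:main}.

\begin{table}[htbp]
\centering
\caption{Maximum-spread polynomials $f(x)=-x+2n\,g(x)$}
\label{tab:ex}
\begin{tabular}{|r|r|c|c|r|}\hline
$N$ & $n$ & $f(x)$ & $g(x)$ & $D(f)$\\ \hline
162 & 9 & $17x+54x^2$ & $x+3x^2$ & 18\\
512 & 16 & $31x+64x^2$ & $x+2x^2$ & 32\\
3200 & 40 & $79x+800x^2$ & $x+10x^2$ & 80\\
200 & 10 & $59x+60x^2+20x^3$ & $(x+1)^3-1$ & 20\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:concl}

Takeshita's maximum-spread theorem, including the permutation property, follows for all $k\geq1$ from the single congruence~(\ref{eq:key}). Neither the coefficient test for QPPs nor the contention-free property is required. The same reasoning turns any permutation of $\mathbb Z_n$ into a maximum-spread interleaver of length $2n^2$, which is given by a polynomial whenever the starting permutation is.

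\appendices

\section{The Upper Bound on the Spread Factor}
\label{app:bound}

The following is the sphere-packing argument of~\cite{boutillon}. Write $D=D(f)$, and regard the $N$ points $(x,f(x))$ as lying on the torus $(\mathbb R/N\mathbb Z)^2$ with the $L_1$ metric. By the triangle inequality, the open balls of radius $D/2$ about these points are disjoint. Each coordinate contributes at most $N/2$ to a distance, so $D\leq N$. Each ball is therefore a one-to-one image of the diamond $|s|+|t|<D/2$, which has area $D^2/2$. Comparing with the area of the torus gives $ND^2/2\leq N^2$, that is, $D\leq\sqrt{2N}$.

\section{Proof of Theorem~\ref{th:general}}
\label{app:general}

Since $g(x)$ is defined modulo $n$, the product $2n\,g(x)$ is defined modulo $N$. If $y=f(x)$, then $-y\equiv x\pmod n$, so
\[
-y+2n\,g(-y)\equiv x-2n\,g(x)+2n\,g(x)\equiv x\pmod N.
\]
Thus $f$ is a permutation with the stated inverse. Congruence (\ref{eq:diff}) now reads
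\begin{equation}
d+e\equiv 2n\bigl(g(x+d)-g(x)\bigr)\pmod{2n^2}.
\label{eq:key2}
\end{equation}
It holds for $(d,e)=(n,-n)$, so $D(f)\leq 2n$.

Suppose that $g$ is a permutation and that (\ref{eq:key2}) holds with $d\not\equiv0\pmod N$. If $d+e\neq0$, then $|d|+|e|\geq|d+e|\geq2n$, since $2n\mid d+e$. If $d+e=0$, then $g(x+d)\equiv g(x)\pmod n$. Hence $n\mid d$ and $|d|+|e|=2|d|\geq2n$. Therefore $D(f)=2n$.

If $g$ is not a permutation, choose $0\leq x<y<n$ with $g(x)=g(y)$. Then $d=y-x$ and $e=-d$ satisfy (\ref{eq:key2}), and $D(f)\leq 2(y-x)<2n$.

\end{document}
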